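\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title{Screening Threshold of a Magnetic Impurity with Backward Scattering in a Tomonaga-Luttinger Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the bosonized Hamiltonian of a spin-$1/2$ impurity in a repulsive Tomonaga-Luttinger liquid without expanding in the exchange and without assuming a fixed point. Let $\alpha$ be the scaling dimension of a spin flip at complete reflection, and $M$ the moment left at zero temperature. For point-like longitudinal backward exchange of any strength, and a class of signs that includes antiferromagnetic exchange, we prove that either $\alpha M^2\ge1$, or the impurity susceptibility stays between two positive constants as $T\to0$. The second case always holds for $\alpha\le1$. For $\alpha>1$ and weak transverse exchange we prove a Curie law. The interaction-dependent power law proposed earlier for the susceptibility therefore does not occur. In both phases the charge and spin conductances vanish at low frequency.
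\end{abstract}

\maketitle

\section{Introduction}

A magnetic impurity in a Tomonaga-Luttinger liquid combines two strong coupling problems: the Kondo effect, and the growth of backward scattering under repulsion \cite{KF}. Its weak coupling scaling equations were studied in Refs.~\cite{LT,FN}. Furusaki and Nagaosa extrapolated them to a state in which the spin is screened and the wire is cut. Conformal field theory restricts the possible fixed points \cite{FJ}, and Monte Carlo data for a spin-isotropic liquid show a finite susceptibility \cite{EK}.

Liu \cite{Liu} allowed general charge and spin parameters $g_c,g_s$. He found complete reflection and, for $g_s<1$, a susceptibility $\chi\sim T^{3-4\alpha}$ for $\alpha\le1$ and $\chi\sim1/T$ for $\alpha>1$. Here $\alpha=1/(2g_s)$ in his case A and $\alpha=(1-g_s)^2/(2g_s)$ in his case B. These laws come from a self-energy approximation at infinite backward scattering. To our knowledge no controlled argument has decided whether such a partly screened regime exists, or where the free moment begins.

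Much is known rigorously when the flip amplitude is a number. The spin history is then an Ising ferromagnet with inverse-square pair interaction. Its magnetization jumps \cite{Thouless,ACCN}, the threshold is known \cite{IN,DGT}, and the susceptibility is finite in the disordered phase \cite{ABF}. For the spin-boson model see Ref.~\cite{Spohn}, and for the exact size of the jump see Ref.~\cite{Bh}. With backward exchange each flip also carries a Coulomb charge. This produces many-body interactions among flips, to which those theorems do not apply.

In this paper we settle the question for $g_c+g_s<2$, with the regularization and signs specified in section II. The main result is
\begin{equation}
\alpha M^2<1\quad\Longrightarrow\quad M=0\ \text{ and }\ c\le\chi(T)\le C\quad(T\le1).
\label{main}
\end{equation}
The hypothesis always holds for $\alpha\le1$, and it fails for every $\alpha>1$ at weak transverse exchange. The new ingredient is a bound on $\chi$ that needs no ferromagnetic structure. It uses reflection positivity and a lower bound on the weight of two additional flips.

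Section II defines the model. In section III we remove the cutoff from the backward scattering. In section IV we derive a quantitative form of the pinning predicted by Kane and Fisher, and deduce complete reflection. Section V contains the main estimate, and section VI applies it to the susceptibility. Section VII summarizes the results and their limits.

\section{The magnetic impurity and its path integral}

We start from the exchange interaction of Ref.~\cite{Liu},
\[
H_K=\sum_i\big[J_0^i(s_R^i+s_L^i)+J_{2k_F}^i(s_{RL}^i+s_{LR}^i)\big]S^i,\qquad J^x=J^y=J^\perp .
\]
After bosonization, a rotation about $S^z$ removes the dual spin field from the flip terms, and the Klein factors can be eliminated. These steps are given in Eqs.~(2.7)--(2.18) of Ref.~\cite{EK}, and they do not use the isotropy assumed there. With $\phi_c$ shifted by $\pi$ they lead to
\begin{align}
H={}&\sum_{j=c,s,o}\int_0^\infty k\,b^\dagger_{jk}b_{jk}\,dk-2\lambda a^{-g}\cos\phi_c^a\cos\phi_s^a-\Delta\sigma^x-h\sigma^z\nonumber\\
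&+\sigma^z\sqrt{\alpha/2}\int_0^\infty\sqrt k\,f_1(k)(b_{ok}+b_{ok}^\dagger)\,dk,\label{H}\\
\Delta={}&\Delta_c\cos\phi_c^1+\Delta_s\cos\phi_s^1,\qquad
\phi_j^r=\sqrt{g_j}\int_0^\infty\frac{f_r(k)}{\sqrt k}(b_{jk}+b_{jk}^\dagger)\,dk.\nonumber
\end{align}
Here $g=(g_c+g_s)/2$, the form factor is $f_r(k)=(1+r^2k^2)^{-1/2}$, and $o$ labels the odd spin modes. The couplings are $\lambda\propto J^z_{2k_F}$, $\Delta_c\propto J^\perp_{2k_F}$, $\Delta_s\propto J_0^\perp$, and
\[
\alpha=\frac1{2g_s}\Big(1-\frac{g_sJ_0^z}{2\pi v_s}\Big)^2 .
\]
The relation between $\alpha$ and $J_0^z$ depends on the cutoff scheme, so we use $\alpha$ as the parameter. Equation (\ref{H}) is our definition of the model.

The flip terms may be irrelevant, so they keep a cutoff, which is our unit of time. The $\lambda$-term is relevant and is made point-like by letting $a\to0$ at fixed $\beta=1/T\ge1$. Thus our estimates hold for all $a<a_0(\beta)$, with positive constants $c,C$ independent of $\beta$ and $a$. Unless stated otherwise we assume
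\begin{equation}
g<1,\qquad\lambda>0,\qquad\Delta_c,\Delta_s\ge0,\qquad\Delta_0:=|\Delta_c|+|\Delta_s|>0.
\label{ass}
\end{equation}
Shifts of $\phi_c,\phi_s$ by $\pi$ reverse any two of the three signs. The sign condition is therefore $J^z_{2k_F}J^\perp_{2k_F}J_0^\perp\ge0$, with $J_0^z$ arbitrary.

Traces are computed with finitely many modes, and the continuum of modes is then restored. The constant Matsubara components $\bar\phi_j$ become uniform modulo $2\pi$. The other components of $\phi_j^r$ have free variance $\pi g_j/[\beta|\omega|(1+r|\omega|)]$. Put
\[
p(h)=\frac1\beta\ln\frac{{\rm Tr}\,e^{-\beta H(h)}}{{\rm Tr}\,e^{-\beta H(0)}},\qquad
\chi=p''(0),\qquad M=\lim_{h\downarrow0}\limsup_{T\to0}\limsup_{a\to0}p'(h).
\]
The function $p$ is even and convex, and $0\le p(h)\le|h|$. A free spin has $M=1$ and $\chi=1/T$.

Let $\langle\cdot\rangle_0$ be the Gaussian average over the fields $\phi$. Let $\langle\cdot\rangle_\lambda$ be the normalized average with the extra weight $e^V$, where
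\[
V=\lambda a^{-g}\int_0^\beta(\cos\phi_++\cos\phi_-)\,d\tau,\qquad\phi_\pm=\phi^a_c\pm\phi^a_s .
\]
Expanding in $\Delta$ gives a measure $\Prob$ on periodic histories $\sigma(\tau)=\pm1$. Its density with respect to the flip times is proportional to
\begin{equation}
W(\tau_1,\dots,\tau_n)\,e^{-\mathcal H(\sigma)+hX(\beta)},\qquad
W=\Big\langle\prod_i\Delta(\tau_i)\Big\rangle_\lambda,\qquad X(s)=\int_0^s\sigma\,d\tau .
\label{path}
\end{equation}
Here $\mathcal H=\iint_{\tau<\tau'}J_\beta(\tau-\tau')\,1\{\sigma(\tau)\ne\sigma(\tau')\}$, and $J_\beta$ is the periodization of
\[
J(\tau)=\alpha\int_0^\infty\frac{k\,e^{-k|\tau|}}{1+k^2}\,dk .
\]
For $\tau>0$ this kernel is decreasing and convex. It satisfies $\alpha(\tau^{-2}-6\tau^{-4})\le J\le\alpha\tau^{-2}$ and $|J'|\le2\alpha\tau^{-3}$, and $\int_{\mathbb R}J=\pi\alpha$.

We need three inequalities for the fields, of the kind found in Refs.~\cite{Ginibre,RSD}. Let $A,B$ be real linear functionals of the fields. Let $\mathcal C$ be the cone of positive mixtures of functions $\cos A$; it is closed under products. For $F,G\in\mathcal C$,
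\begin{gather}
\langle FG\rangle_\lambda\ge\langle F\rangle_\lambda\langle G\rangle_\lambda,\qquad\langle F\rangle_\lambda\ge0,\label{G1}\\
\langle\cos(A+B)\rangle_\lambda\ge\langle\cos A\rangle_\lambda^2\langle\cos B\rangle_\lambda^2,\label{G2}\\
\langle e^A\rangle_\lambda\le e^{\langle A^2\rangle_0/2}.\label{G3}
\end{gather}
Positivity and (\ref{G3}) follow from $e^V\in\mathcal C$ and the identity $\langle e^A\cos B\rangle_0=e^{\langle A^2\rangle_0/2}\cos\langle AB\rangle_0\,\langle\cos B\rangle_0$.

For the rest take two copies $\phi,\phi'$. Then $u=(\phi+\phi')/2$ and $v=(\phi-\phi')/2$ are independent and identically distributed in the Gaussian measure. The sum $V(\phi)+V(\phi')$ is a positive mixture of products $\cos A(u)\cos A(v)$. Hence the two-copy average of $F(u)\overline{G(v)}$ is a positive semidefinite form on bounded functions. The covariance of $\cos A$ and $\cos B$ is twice the squared norm of $\sin A\sin B$, which gives (\ref{G1}). The Schwarz inequality for $e^{i(A+B)}$ and $e^{i(A-B)}$ gives (\ref{G2}).

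This proof works for any $V\in\mathcal C$. So $\langle F\rangle$ increases when an element of $\mathcal C$ is added to $V$. Also $\Prob$ is a probability measure, and
\begin{equation}
W(\tau_1,\dots,\tau_n,x,y)\ge W(\tau_1,\dots,\tau_n)\,W(x,y).
\label{ins}
\end{equation}

Two more properties come from the self-adjointness of $H$. First, $\Prob$ is stationary and reflection positive. If $\Phi$ depends on $\sigma$ in $[0,\beta/2]$ and $\theta\sigma(\tau)=\sigma(-\tau)$, then
\[
\|\Phi\|^2:=\E[\Phi\cdot\theta\Phi]\ge0,
\]
because the two half circles contribute an operator and its adjoint. Second, H\"older's inequality gives ${\rm Tr}(e^{-sH'}e^{-(\beta-s)H})\le({\rm Tr}\,e^{-\beta H'})^{s/\beta}({\rm Tr}\,e^{-\beta H})^{1-s/\beta}$. Changing $h$ to $h+k$, or $\Delta$ to $e\Delta$, we obtain
\begin{equation}
\E\,e^{kX(s)}\le e^{s[p(h+k)-p(h)]},\qquad \E\,e^{N}\le e^{2\Delta_0},
\label{hold}
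\end{equation}
where $N$ is the number of flips in a unit interval.

\section{Point-like limit of the backward scattering}

To use (\ref{ins}) we need a lower bound on $W(x,y)$. We will obtain it from a solvable cutoff, so we first show that the cutoff does not matter. The ultraviolet limit of this gas was constructed in Ref.~\cite{LRV}. We derive the form we need from the Brydges-Kennedy equation \cite{BK}. Here $z=e^{ix}$, and $|x|$ is distance on the unit circle.

Let $\xi$ consist of $n$ charges $q_i=\pm1$ at points $x_i$, with total charge $q$ and diameter $d$. Write $F(\xi)=\sum_iq_iF(x_i)$. Integrals over $\xi$ include the sum over charges. Give $\xi$ the weight
\begin{equation}
\frac1{n!}\prod_i\frac{\lambda(x_i)}2\prod_{i<j}|1-e^{-a}z_i\bar z_j|^{2gq_iq_j}e^{-u_{ij}} .
\label{gas}
\end{equation}
The pair potential $u$ is assumed invariant under rotations and charge reversal, with
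\begin{equation}
\sum_{i<j}u_{ij}\ge-Cn,\qquad1-e^{-|u_{ij}|}\le\frac{Ca^2}{a^2+|x_i-x_j|^2}.
\label{u}
\end{equation}
For $|\zeta|<1$ put $U(x)=-2g\ln|1-\bar\zeta z|$. Sum (\ref{gas}) over configurations with $q=-1$, with the extra factor $(1-|\zeta|^2)^ge^{-U(\xi)}$. Divide by the sum over $q=0$, and call the ratio $R_a(\zeta;\lambda)$. We allow $\lambda$, $U$ and the prefactor to depend on $a$, provided they converge, with $\lambda$ converging uniformly and $U$ in $C^1$.

Let $P_s(x)=\sum_ne^{-s|n|+inx}$. Two choices of $u$ will be used.

(i) $u_{ij}=q_iq_jv(x_i-x_j)$, where
\[
v(x)=2g\sum_{n\ge1}\Big(\frac1{1+an}-e^{-an}\Big)\frac{\cos nx}n=g\int_0^\infty(1_{s\le a}-e^{-s/a})P_s(x)\,ds .
\]
The first form shows that $v$ is positive definite and that $v(0)$ has a finite limit. The second gives $|v|\le Ca^2/(a^2+|x|^2)$. This is the cutoff of (\ref{H}). In this case $R_a$ is the sine-Gordon average of $\cos\phi(\zeta)$, where $\phi(\zeta)$ is the harmonic extension of the field, up to a convergent rescaling of $\lambda$.

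(ii) $e^{-u_{ij}}=(e^{-a}|z_i-z_j|^2/|1-e^{-a}z_i\bar z_j|^2)^g$ for like charges, and $u_{ij}=0$ otherwise. Then $u\ge0$ and (\ref{u}) holds.

Define
\[
Q_s(\xi,\xi')=g\sum_{i,j}q_iq_j'P_s(x_i-x_j'),\qquad E_{s,t}(\xi)=\tfrac12\int_s^tQ_r(\xi,\xi)\,dr .
\]
For $a\le t\le1$ let $w_t$ be the connected (Ursell) functions of the weights $2^{-n}(1-e^{-a})^{-gn}\exp(-\sum u_{ij}-E_{a,t})$. They obey
\begin{equation}
w_t(\xi)=e^{-E_{a,t}(\xi)}w_a(\xi)-\frac12\int_a^tds\,e^{-E_{s,t}(\xi)}\sum_{\xi=\xi'\sqcup\xi''}Q_s(\xi',\xi'')w_s(\xi')w_s(\xi''),
\label{flow}
\end{equation}
where both parts are nonempty.

A small neutral cluster produces little field. To use this, put $d(\xi,y)=\max_i|x_i-y|$ and
\[
[\xi]_t=\min\Big(1,|q|+\frac{nd}t\Big)+\int\Big|\sum_iq_iP_{t/2}(y-x_i)\Big|\Big(1+\frac{d(\xi,y)}t\Big)^gdy .
\]
We claim that for $s\le t\le1$
\begin{equation}
e^{-E_{s,t}(\xi)}[\xi]_t\le Cn\Big(\frac{s+d}t\Big)^g .
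\label{key}
\end{equation}
Since $P_t(x)\le Ct/(t^2+|x|^2)$ and $g<1$, we have $[\xi]_t\le Cn(1+d/t)^g$. This settles the case $d\ge t$.

For $d<t$, moving all charges to $x_1$ gives $[\xi]_t\le C(|q|+nd/t)$, and only the term $|q|\ne0$ needs attention. The same move and the triangle inequality give
\[
Q_r(\xi,\xi)^{1/2}\ge(2g/r)^{1/2}(|q|-C_1nd/r).
\]
With $r_0=s+C_1nd/|q|$, it follows that $Q_r/2\ge(g/r)(1-r_0/r)^2$ for $r\ge r_0$. Hence $e^{-E_{s,t}}\le e^2(r_0/t)^g$. Since $|q|\le n$, this proves (\ref{key}).

Let $I_n(t)=\frac1{n!}\int|w_t(\xi)|[\xi]_t\,d\xi$. For a stable potential the Ursell function is at most $C^n$ times the sum over trees of $\prod(1-e^{-|u_{ij}|})$ \cite{PY}. By (\ref{u}) and Cayley's formula,
\[
\frac1{n!}\int|w_a|(1+d/a)^g\,d\xi\le C^na^{n(1-g)-1}.
\]
In the second term of (\ref{flow}) write $P_s$ as the convolution of two kernels $P_{s/2}$, with integration variable $y$. Then use
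\[
s+d\le2s\,[1+d(\xi',y)/s]\,[1+d(\xi'',y)/s].
\]
By rotation invariance the integrals over $\xi'$ and $\xi''$ do not depend on $y$. Thus (\ref{key}) gives
\[
I_n(t)\le C^na^{(n-1)(1-g)}t^{-g}+Cn\int_a^t(s/t)^g\sum_{k=1}^{n-1}I_k(s)I_{n-k}(s)\,ds .
\]
By induction $I_n\le c_nt^{n(1-g)-1}$, where $c_n=C^n+C\sum_kc_kc_{n-k}$. The factor $n$ is cancelled by the integral of $s^{(n-1)(1-g)-1}$. The generating function of the $c_n$ solves a quadratic equation and is analytic at zero, so
\begin{equation}
I_n(t)\le C^nt^{n(1-g)-1}.
\label{In}
\end{equation}

As $a\to0$, the one-body function tends to $\frac12[2\sinh(t/2)]^{-g}$. For $n\ge2$ the first term of (\ref{flow}) tends to zero in the norm $I_n$. Induction on $n$ and dominated convergence in $s$ show that every $w_t$ converges in this norm. The limit does not depend on $u$.

Let $\varphi$ be the smooth Gaussian field with covariance $-2g\ln|1-e^{-t}e^{ix}|$, plus a uniform constant $\bar\varphi$. The exponential formula gives
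\begin{gather*}
R_a=(1-|\zeta|^2)^ge^{g(t-a)/2}\,\frac{\E\,e^{i\bar\varphi+\mathcal V(\varphi+iU)}}{\E\,e^{\mathcal V(\varphi)}},\\
\mathcal V(\varphi)=\sum_n\frac1{n!}\int w_t(\xi)(e^{i\varphi(\xi)}-1)\prod_i\lambda(x_i)\,d\xi .
\end{gather*}
The subtracted constant cancels in the ratio. It is finite at fixed $a$ and small $t$, because (\ref{flow}) also gives $\frac1{n!}\int|w_t|\le C^nt^{n(1-g)}/a$. Moreover
\[
|e^{i\varphi(\xi)-U(\xi)}-1|\le C^n(1+\|\varphi'\|_\infty)[\xi]_t .
\]
Given $\lambda$ and $\zeta$, choose $t$ small. Then (\ref{In}) gives $|\mathcal V|\le C(1+\|\varphi'\|_\infty)$ uniformly in $a$, and this bound is exponentially integrable. So $R_a$ has a limit $R(\zeta;\lambda)$ that is independent of $u$. Since $\mathcal V(\varphi)$ is real, $R(\zeta;s\lambda)$ is real analytic in $s$.

The Taylor coefficients in $s$ are integrals of $\prod\lambda(x_i)$ against kernels that converge in $L^1$. The limiting kernels therefore equal their pointwise limits. These are sums, over partitions of the points, of products of the weights at $a=0$.

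Now substitute $z_i\to F(z_i)$, where $F(z)=(z+\zeta)/(1+\bar\zeta z)$. We have
\[
|F(z)-F(z')|^2=|F'(z)F'(z')|\,|z-z'|^2,\qquad|1-\bar\zeta F|^2=(1-|\zeta|^2)|F'| .
\]
Each weight in the numerator or denominator becomes its value at $\zeta=0$ times $\prod|F'(z_i)|^{-g}$. Including the Jacobian and using analyticity,
\begin{equation}
R(\zeta;\lambda)=R(0;\lambda|F'|^{1-g})\ge R\big(0;\lambda[(1-|\zeta|)/2]^{1-g}\big)
\label{mob}
\end{equation}
for constant $\lambda>0$. The last step is (\ref{G1}) with cutoff (i).

\section{Reflection of electrons by the impurity}

We evaluate $R(0;\lambda)$ with cutoff (ii), using the Jack polynomial expansion of Fendley, Lesage and Saleur \cite{FLS}. The Cauchy identity is
\[
\prod_{i,j}(1-z_iz'_j)^{-g}=\sum_\nu b_\nu P_\nu(z)P_\nu(z').
\]
In $k$ variables the polynomials $P_\nu$ are orthogonal for the measure $\frac1{k!}\prod_{i<j}|z_i-z_j|^{2g}\prod\frac{dx_i}{2\pi}$. They vanish if the partition $\nu$ has length $l(\nu)>k$. Otherwise \cite{Mac,FLS}
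\begin{equation}
b_\nu\|P_\nu\|_k^2=\frac{\Gamma(1+gk)}{k!\,\Gamma(1+g)^k}\prod_{(i,j)\in\nu}\frac{g(k-i+1)+j-1}{g(k-i)+j}.
\label{norm}
\end{equation}
So $k$ positive and $k'$ negative charges contribute $\sum_\nu A_k(\nu)A_{k'}(\nu)$, where
\begin{gather*}
A_k(\nu)=(\pi\lambda)^ke^{-a[|\nu|+gk(k-1)/2]}\,b_\nu\|P_\nu\|_k^2=\prod_{i=1}^ky\big(\nu_i+g(k-i)\big),\\
y(x)=\frac{\pi\lambda\,e^{-ax}\,\Gamma(x+g)}{\Gamma(g)\Gamma(x+1)} .
\end{gather*}
For $k<l(\nu)$ we set $A_k=0$.

Give $(k,\nu)$ a probability proportional to $A_k(\nu)^2$, and let $r=k-l(\nu)$. Then
\[
R_a(0;\lambda)=\E\,\frac{A_{k+1}+A_{k-1}}{2A_k}\ge\E\,\frac{\sqrt{A_{k+1}A_{k-1}}}{A_k}.
\]
For $r\ge1$ differentiate $\ln A_k$ twice in $k$, using (\ref{norm}). On $[k-1,k+1]$ the factors outside the product contribute at least $-a-C/k$. The boxes contribute at least $-\sum_{i\ge r}\sum_{j\ge0}2(gi+j)^{-3}\ge-C/r$. Hence
\[
1-R_a(0;\lambda)\le a+C\,\E\frac1{1+r}.
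\]

Next increase $k$ by one and delete the first column of $\nu$. At fixed $r$ this map is injective. It lowers the argument of $y$ by $1-g$ in each nonempty row, and it adds one factor $y(gr)$. Since $y$ is decreasing,
\[
\Prob(r=n)\le y(gn)^{-2}\le Ce^{2an}(1+n)^2\lambda^{-2}.
\]
Using this for $n\le\lambda^{2/3}$ and letting $a\to0$, we get
\begin{equation}
1-R(0;\lambda)\le C\lambda^{-2/3}.
\label{jack}
\end{equation}

We return to (\ref{H}). Let $\phi(\tau,t)$ denote $\phi^a$ with each Matsubara component multiplied by $e^{-t|\omega|}$. By (\ref{G1}), $\langle\cos\phi_+(\tau,t)\rangle_\lambda$ can only decrease if we drop $\cos\phi_-$ from $V$. What remains is the gas (i), with coupling proportional to $\lambda\beta^{1-g}$ and $|\zeta|=e^{-2\pi t/\beta}$. The same holds for $\phi_-$. With $\gamma=(1-g)/9$, Eqs.~(\ref{mob}) and (\ref{jack}) give
\[
\limsup_{a\to0}\langle1-\cos\phi_\pm(\tau,t)\rangle_\lambda\le C\min(t,\beta)^{-6\gamma}.
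\]

Let $D$ be the change of $\phi_\pm(\tau,s)$ over $t\le s\le2t$. Then
\[
c\min(|D|,|D|^3)\le\int_t^{2t}(1-\cos\phi_\pm)\,|\partial_s\phi_\pm|\,ds .
\]
By (\ref{G3}), $\langle(\partial_s\phi_\pm)^2\rangle_\lambda^{1/2}\le C/[\beta\sinh(2\pi s/\beta)]$. The Schwarz inequality bounds the mean of the integral by $Ct^{-3\gamma}$, so $\langle|D|\rangle_\lambda\le Ct^{-\gamma}$ for $1\le t\le\beta$. The same argument on an interval $[t,\infty)$ with $t\ge\beta$ gives $C\beta^{-\gamma}$. Summing over dyadic scales,
\begin{equation}
\limsup_{a\to0}\langle|\phi_j(\tau,t)-\bar\phi_j|\rangle_\lambda\le Ct^{-\gamma},\qquad j=c,s,\quad1\le t\le\beta .
\label{pin}
\end{equation}

Fix $t_0$ so that the right side is below $1/4$, and let $\beta\ge t_0$. Write
\[
\phi^1_j(x)-\phi^1_j(y)=A+B,\qquad A=\phi_j(x,t_0)-\phi_j(y,t_0).
\]
Then $\langle\cos A\rangle_\lambda\ge1/2$, and $\langle\cos B\rangle_\lambda\ge e^{-\langle B^2\rangle_0/2}$ by (\ref{G1}). Also
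\[
\langle B^2\rangle_0\le\frac C\beta\sum_\omega\int_0^\infty\frac{f_1^2(1-e^{-t_0|\omega|})^2+(1-f_1)^2e^{-2t_0|\omega|}}{k^2+\omega^2}\,dk\le C .
\]
Now $W(x,y)\ge\frac12\sum_j\Delta_j^2\langle\cos[\phi_j^1(x)-\phi_j^1(y)]\rangle_\lambda$, so (\ref{G2}) gives
\begin{equation}
W(x,y)\ge\kappa>0\qquad\text{for all }x,y.
\label{LRO}
\end{equation}
The constant $\kappa$ is independent of $\beta$, $a$ and $\alpha$.

Equation (\ref{pin}) also controls transport in the full model. By the Kubo formula \cite{KF}, the conductance at a Matsubara frequency, divided by its clean value, is
\[
\mathcal G_j(\omega)=\langle|\phi_{j,\omega}|^2\rangle/\langle|\phi_{j,\omega}|^2\rangle_0 .
\]
Summing over spin histories multiplies $e^V$ by an element of $\mathcal C$. Applying (\ref{G1}) to $\cos\epsilon A$ with $\epsilon\to0$ shows that this lowers variances.

Take $t=1/\omega$ and $D=\phi_j(0,t)-\phi_j(0,2t)$. By (\ref{pin}) and (\ref{G3}),
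\[
\langle D^2\rangle_\lambda\le\langle|D|\rangle_\lambda^{2/3}\langle D^4\rangle_\lambda^{1/3}\le C\omega^{2\gamma/3}.
\]
The spectral representation shows that $\langle|\phi_{j,\omega}|^2\rangle_\lambda$ decreases with $|\omega|$. The frequencies in $[\omega/2,\omega]$ therefore contribute at least $c\beta\omega\langle|\phi_{j,\omega}|^2\rangle_\lambda$ to $\langle D^2\rangle_\lambda$. We conclude that
\begin{equation}
\mathcal G_c(\omega),\ \mathcal G_s(\omega)\le C\omega^{2(1-g)/27},\qquad2\pi T\le\omega\le1 .
\label{cond}
\end{equation}
Charge and spin are thus completely reflected, whether or not the moment is screened. This agrees with Refs.~\cite{FN,Liu}. We do not expect the exponent to be optimal.

\section{Fluctuations of the impurity spin}

We now bound $p(h)$ under two assumptions:
\begin{equation}
W(x,y)\ge\kappa(1+|x-y|)^{-2\eta},\qquad p(h_1)\le\mu_0h_1 .
\label{hyp}
\end{equation}
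Here $\eta\ge0$, $h_1>0$, $0<\mu_0\le1$, and $\alpha\mu_0^2<\alpha'<1$. By (\ref{LRO}) the main application has $\eta=0$. Fix $\mu\in(\mu_0,2)$ and $\epsilon\in(0,1)$ with $(1+\epsilon)\alpha\mu^2\le\alpha'$.

The idea is as follows. A large susceptibility forces $X$ to have many approximate points of increase, where the past lies below and the future above. A flip inserted at such a point turns it into a maximum, and an interval has room for only a few maxima. This is a quantitative form of Thouless's argument \cite{Thouless}. For random walks, points of increase and maxima were compared by Peres \cite{Peres}.

Take $\beta^{-1/2}\le h_0\le1$ and define
\[
K=\max_{h\ge h_0}\frac{p(h)}{h^2},\qquad L=\Big\lfloor\frac1{Kh^2}\Big\rfloor .
\]
In the definition of $L$, and throughout this section, $h$ is a maximizing field. We may assume that $K$ exceeds a large constant. Since $p(h)\le h$, we have $h\le1/K$ and $K/2\le L\le\beta/K$.

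For $s\le4L$ use (\ref{hold}) with $k=\pm2/\sqrt{Ks}$. Then $|k|\ge h$ and $p(h+k)\le4Kk^2$, so
\begin{equation}
\E\,e^{\pm2X(s)/\sqrt{Ks}}\le e^{16}.
\label{sub}
\end{equation}
In particular $\E X(s)^4\le C(Ks)^2$. Summing over dyadic subdivisions bounds the $L^4$ norm of the oscillation $\osc_{[0,4L]}X$ by $C/h$.

\medskip\centerline{\it A. Points of increase are frequent}\medskip

To separate nearly equal maxima we add an independent random walk $Z_n$, with $Z_0=0$. Its steps have density proportional to $(1+|z|)^{-8}$. Put
\[
Y_n=X(n)+Z_n,\qquad m_n=\min_{n\le i\le n+2L}Y_i,\qquad D_n=\Big(\min_{n<i\le n+2L}Y_i-Y_n\Big)_+ .
\]
Then $m_{n+1}-m_n\le D_n$. By stationarity and convexity,
\[
\E(m_L-m_0)=Lp'(h)\ge LKh\ge\frac1{2h}.
\]
On the other hand $|m_L-m_0|\le\osc_{[0,3L]}Y$, which has $L^2$ norm at most $C/h$. For a large constant $A$, the event $\osc_{[0,4L]}X>A/h$ therefore contributes at most $1/(4h)$.

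Let $\Omega$ be the event $\osc_{[0,3L]}X\le A/h$. Summing over $0\le n<L$ and using stationarity gives
\begin{equation}
\E[D_0;\Omega]\ge\frac1{4hL}\ge c\sqrt{K/L}.
\label{low}
\end{equation}

\medskip\centerline{\it B. Separation of the strongly polarized stretches}\medskip

Put $\ell=K^{1+\epsilon}$ and $b(s)=\min(\mu s,\ell^{1/4}s^{3/4})$. Call an integer $t\in[1,2L]$ bad if $t=1$, or $|X(t)|>b(t)$, or $[t-1,t]$ contains more than $t$ flips. Then
\begin{equation}
\Prob(t\text{ is bad})\le C\exp(-ct^{\epsilon/4}),
\label{bad}
\end{equation}
with constants independent of $K$. There are three events to check. The number of flips is controlled by (\ref{hold}). The event $|X(t)|>\mu t$ has probability at most $2e^{-ct}$, by (\ref{hyp}) and (\ref{hold}) with $|k|=h_1-h$. The event $|X(t)|>\ell^{1/4}t^{3/4}$ requires $t>\ell$. In that case $(\ell t)^{1/4}/\sqrt K\ge t^{\epsilon/4}$, and (\ref{sub}) applies.

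For $j\ge0$ let $\Phi_{t,j}(\sigma)$ be the probability over $Z$ that $Y_n\ge-j$ for $0\le n\le L$, multiplied by the indicator of the three conditions
\begin{equation}
\begin{gathered}
|X(s)|\le4t+b(s)\ \text{ for }s\le L,\qquad\text{at most }2t\text{ flips in }[0,1],\\
|X(s)|\le A/h\ \text{ for }s\le2L .
\end{gathered}
\label{good}
\end{equation}
Suppose that $\Omega$ holds and the last bad time is $t\le L$. Since $b$ is increasing and subadditive, the history shifted by $t$ satisfies (\ref{good}). Also
\[
D_0\le\int_0^\infty1\{t+|Z_t|>j\}\;1\{Y_{t+n}-Y_t\ge-j\text{ for }0\le n\le L\}\,dj .
\]
Given $\sigma$, the two indicators are independent. The first has mean at most $Ct^6(1+j)^{-6}$.

The event that $t$ is bad depends only on $[0,t]$. We can therefore apply the Schwarz inequality for the reflection about $t$. Bad times above $L$ are handled by (\ref{bad}) and $D_0\le1+|Z_1|$. The result is
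\begin{equation}
\E[D_0;\Omega]\le C\sum_{t\le L}t^6\,\Prob(t\text{ is bad})^{1/2}\int_0^\infty\frac{\|\Phi_{t,j}\|}{(1+j)^6}\,dj+\frac C{\sqrt L}.
\label{up}
\end{equation}

\medskip\centerline{\it C. Insertion of two flips}\medskip

Fix $t,j$ and write $\Phi=\Phi_{t,j}$. Take $x\in[0,L)$ and $y\in[3L,4L)$, so that $r=(y-x)/2$ lies in $(L,2L)$. Let $\Phi^r\ge\Phi$ be defined like $\Phi$, with the last condition in (\ref{good}) imposed only for $s\le r$. Let $\Psi_{xy}(\sigma)$ be the product of the translates of $\Phi^r\theta\Phi^r$ to $x$ and to $y$.

These two translates are mirror images in the midpoint, and they lie on opposite sides of it. Reflection positivity gives
\begin{equation}
\E\,\Psi_{xy}\ge\big(\E[\Phi^r\theta\Phi^r]\big)^2\ge\|\Phi\|^4 .
\label{two}
\end{equation}

Let $\sigma^{xy}$ be $\sigma$ reversed on $(x,y)$, and suppose that $\Psi_{xy}(\sigma)>0$. The field term in (\ref{path}) decreases by at most $4A$. The change of $\mathcal H$ is the integral of $J_\beta\sigma\sigma$ between $(x,y)$ and its complement. After unfolding the circle, pairs farther apart than $L$ contribute at most $8\alpha$.

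Near $x$ put $X_\pm(s)=\int_0^s\sigma(x\pm\tau)\,d\tau$. Integrate by parts in both variables, and use $J''\ge0$ and $\int_0^\infty s'J''(s+s')\,ds'=J(s)$:
\begin{align*}
\int_0^L\!\!\int_0^LJ(s+s')X_+'(s)X_-'(s')\,ds\,ds'
&\le C+\int_0^L\!\!\int_0^LJ''(s+s')\,|X_+(s)X_-(s')|\,ds\,ds'\\
&\le C+\frac12\sum_\pm\int_0^L\frac{X_\pm(s)^2}{s}J(s)\,ds\\
&\le C+\alpha\ln t+\alpha\mu^2\ln\ell .
\end{align*}
The last line uses $|X_\pm(s)|\le\min(s,4t+b(s))$. The same bound holds near $y$. By (\ref{ins}) and (\ref{hyp}), the density of $\sigma^{xy}$ is therefore at least $cL^{-2\eta}t^{-2\alpha}K^{-2\alpha'}$ times that of $\sigma$.

We integrate (\ref{two}) over $x$ and $y$, and treat them as two more flip times. This gives
\begin{equation}
cL^{2-2\eta}t^{-2\alpha}K^{-2\alpha'}\|\Phi\|^4\le\E\sum_{x,y}\Psi_{xy}(\sigma^{xy}),
\label{count}
\end{equation}
where $x$ and $y$ on the right run over the flips of $\sigma$ in the two windows.

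We bound the last sum for each fixed $\sigma$. For any $u\ge0$,
\begin{equation}
\sum_{k=0}^L\Prob_Z\Big(Y_k\ge\max_{0\le n\le L}Y_n-u\Big)\le1+(2u+2)^8 .
\label{max}
\end{equation}
To see this for $k\ge1$, add $2u+1$ to step $k$ of $Z$. The density falls by at most a factor $(2u+2)^8$. After the change, $k$ is the first index within $u$ of the maximum, and these events are disjoint.

Now consider the factor of $\Psi_{xy}(\sigma^{xy})$ centered at $x$. The reversal turns its condition of increase into a condition for a maximum of the walk built from $\sigma$. Since $|X'|\le1$ and the steps of $Z$ are symmetric, this factor is at most the term $k=\lfloor x\rfloor$ of (\ref{max}) with $u=j+2$. It vanishes unless $[x-1,x+1]$ contains at most $4t+1$ flips. So at most $4t+1$ flips contribute for each $k$. The factor at $y$ is treated in the same way, with minima.

The sum in (\ref{count}) is thus at most $Ct^2(1+j)^{16}$, and
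\[
\|\Phi_{t,j}\|\le Ct^{(1+\alpha)/2}(1+j)^4K^{\alpha'/2}L^{(\eta-1)/2}.
\]
We insert this in (\ref{up}). The integral converges, and the sum converges by (\ref{bad}). Comparison with (\ref{low}) gives
\[
K\le CK^{\alpha'}L^\eta .
\]
Finally $L\le1/(Kh_0^2)$ and $p(h_0)\le Kh_0^2$. We have proved that (\ref{hyp}) implies
\begin{equation}
p(h_0)\le C\,h_0^{\,2-2\eta/(1+\eta-\alpha')},\qquad\beta^{-1/2}\le h_0\le1 .
\label{res}
\end{equation}

\section{Low temperature susceptibility of the impurity}

\centerline{\it A. The case of $\alpha M^2<1$}\medskip

Since $p'\le1$, we can choose $\mu_0\le1$ with $\alpha\mu_0^2<1$, and $h_1>0$, such that $p'(h_1)\le\mu_0$ for large $\beta$ and small $a$. By convexity and (\ref{LRO}), condition (\ref{hyp}) holds with $\eta=0$. Equation (\ref{res}) then reads $p(h)\le Ch^2$. Since $p'(h)\le p(2h)/h$, we get $M=0$. With averages taken at zero field,
\[
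\chi=\beta^{-1}\E X(\beta)^2\le2\,\E\cosh\big(X(\beta)/\sqrt\beta\big)=2e^{\beta p(\beta^{-1/2})}\le2e^C .
\]
For bounded $\beta$ we use $\chi\le\beta$.

For the lower bound, note that $\E N=\langle\Delta\sigma^x\rangle\le\Delta_0$. So $\E[\sigma(0)\sigma(\tau)]\ge1-2\Delta_0|\tau|$. This correlation is also nonnegative by reflection positivity. Altogether
\begin{equation}
\tfrac12\min\big(\beta,\tfrac1{2\Delta_0}\big)\le\chi(T)\le C ,
\label{pauli}
\end{equation}
which proves (\ref{main}).

\medskip\centerline{\it B. The case of $\alpha\le1$}\medskip

Take $h=1$ and insert two flips in $[0,1]$. By (\ref{ins}) and (\ref{LRO}),
\[
\Prob(N=2)\ge\tfrac12\kappa\,e^{-2-\pi\alpha}\,\Prob(N=0).
\]
Hence $\E N\ge c$, uniformly for $\alpha\le2$. The Schwarz inequality with the projections on $\sigma^z=\pm1$ gives
\[
\E N=\langle\Delta\sigma^x\rangle\le\Delta_0\sqrt{1-p'(1)^2}.
\]
So $M\le\mu_*$ for some $\mu_*<1$ that does not depend on $\alpha\le2$. Case A then applies for all $\alpha<\min(2,\mu_*^{-2})$. In particular (\ref{pauli}) holds for every $\alpha\le1$, including the marginal value.

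The law $T^{3-4\alpha}$ of Ref.~\cite{Liu} vanishes for $\alpha<3/4$ and diverges for $3/4<\alpha\le1$. Both behaviors are excluded by (\ref{pauli}).

\medskip\centerline{\it C. The case of $\alpha>1$ and weak transverse exchange}\medskip

Here $g_c,g_s,\lambda,a$ and all signs are arbitrary. Set $h=0$. We first compare with the constant amplitude $\Delta_0$, using the quantum form of Ginibre's argument \cite{BLU}.

Fix a history of the fields, so that $|\Delta(\tau)|\le\Delta_0$. Take two spins, the first with amplitude $\Delta_0$ and the second with $\Delta(\tau)$. Put $\Sigma^i_\pm=\sigma^i\otimes1\pm1\otimes\sigma^i$. In the basis
\[
|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle,\qquad|{\downarrow\uparrow}\rangle\pm|{\uparrow\downarrow}\rangle,
\]
the matrices $\Sigma^x_\pm$, $\Sigma^z_+$ and $-\Sigma_-^z$ have nonnegative entries.

The flip term is $\frac12\sum_\pm(\Delta_0\pm\Delta)\Sigma^x_\pm$. The retarded interaction is a positive mixture of $\Sigma^z_+\Sigma^z_++\Sigma^z_-\Sigma^z_-$ at two times. The second correlation minus the first corresponds to inserting $-\frac12(\Sigma^z_+\Sigma^z_-+\Sigma^z_-\Sigma^z_+)$. Every term in the expansion of the unnormalized trace is therefore nonnegative. Averaging over the fields shows that $\chi$ is at least its value for the constant amplitude $\Delta_0$.

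The constant model has a random cluster representation. Cuts fall on the circle at rate $\Delta_0$, bonds join pairs of times at rate $J_\beta$, and each cluster has weight $2$. Then $\beta\chi$ is the mean of the sum of the squared cluster lengths. We adapt the block argument of Duminil-Copin, Garban and Tassion \cite{DGT} to the circle.

Choose $\rho\in(3/4,1)$ and $\delta\in(0,1)$ with $(1-\delta)\alpha\rho^2>1$. Put
\[
n_k=2^kn_0,\qquad L_{k+1}=n_kL_k,\qquad\rho_{k+1}=\rho_k-3n_k^{-\delta},\qquad L_0=\rho_0=1 .
\]
For a large integer $n_0$ all $\rho_k$ exceed $\rho$. Call an interval of length $L_k$ good if its own cuts and bonds form a cluster of length at least $\rho_kL_k$. Let $e_k$ be the supremum of the probability that it is not good, conditioned on all other cuts and bonds. A cut at most doubles the weight, so $e_0\le2\Delta_0$.

Cover an interval of length $L_{k+1}$ by $2n_k-1$ blocks of length $L_k$, with consecutive blocks overlapping by half. The large clusters of consecutive good blocks meet, because $\rho>3/4$. If all blocks are good, so is the interval. Two disjoint blocks both fail with total probability at most $2n_k^2e_k^2$.

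In the remaining case one block fails and all blocks disjoint from it are good. They form one cluster on each side. The interval is still good if one side is shorter than $n_k^{1-\delta}L_k$, or if a bond joins the two clusters. If neither side is short, the total rate of such bonds is at least
\[
\rho^2L_k^2\sum_{1\le u,v\le n_k^{1-\delta}}J\big((u+v+1)L_k\big)\ge(1-\delta)\alpha\rho^2\ln n_k-C .
\]
Given everything else, the probability of no such bond is at most twice its Poisson value. Therefore
\[
e_{k+1}\le2n_k^2e_k^2+Cn_k^{1-(1-\delta)\alpha\rho^2}e_k .
\]
For large $n_0$ and $\Delta_0\le1/(64n_0^2)$, induction gives $e_k\le8^{-k}e_0$.

Given $\beta\ge10$, choose $k$ with $10L_k\le\beta<10L_{k+1}$. At most $20n_k$ blocks cover nine tenths of the circle, and with probability at least $9/10$ they are all good. There is then a cluster of length at least $27\beta/40$. Thus
\begin{equation}
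\frac1{3T}\le\chi(T)\le\frac1T,\qquad T\le\frac1{10},
\label{curie}
\end{equation}
whenever $\Delta_0$ is below a constant that depends only on $\alpha$.

Under (\ref{ass}) this implies $\Prob(|X(\beta)|\ge\beta/2)\ge1/12$. Hence $p(h)\ge h/2-C/\beta$ and $M\ge1/2$. By case A we also have $\alpha M^2\ge1$.

\medskip\centerline{\it D. The case of a fixed range $a$}\medskip

Part of the result holds without the limit $a\to0$. Let $\lambda,\Delta_s\ge0$ and $\Delta_c>0$. By (\ref{G1}), $W(x,y)$ is at least its Gaussian value. So (\ref{hyp}) holds with $\eta=g_c/2$ and $\mu_0=1$ for every $a$.

If $\alpha+g_c/2<1$, choose $\alpha'<1-\eta$. The exponent in (\ref{res}) then exceeds one, so $M=0$ at fixed $a$. This covers $g_s=1$, $g_c<1$ and isotropic exchange $0<J\le4\pi v_s$, with a common cutoff for all terms.

\section{Conclusion and discussion}

For the Hamiltonian (\ref{H}) with the conditions (\ref{ass}), we have proved the following for every strength of the backward scattering.

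a). Either $\alpha M^2\ge1$, or the spin is screened and $\chi(T)$ is bounded above and below. A divergent susceptibility without a residual moment is impossible, and $M$ cannot vanish continuously.

b). The spin is screened for all $\alpha\le1$, at any nonzero transverse exchange.

c). For every $\alpha>1$, weak transverse exchange leaves a free moment with the Curie law (\ref{curie}). At $J_0^z=0$ the weak-flip threshold is therefore exactly $g_s=1/2$, whatever the values of $g_c$ and $\lambda$. This confirms the threshold of Ref.~\cite{Liu} and replaces its power law by (\ref{pauli}).

d). In both phases charge and spin are completely reflected, with the bound (\ref{cond}).

These statements have limits. They concern the bosonized model, and the field acts on the impurity only. The bound (\ref{pauli}) is proved with the longitudinal backward term point-like and the flip terms cut off. With a common cutoff we have only cases C and D of section VI. The screening proof does not cover $J^z_{2k_F}J^\perp_{2k_F}J^\perp_0<0$, which includes purely ferromagnetic exchange. We have also left out potential scattering, which can produce a logarithmic susceptibility \cite{EK}. Finally, we have not located the transition at finite $\Delta_0$, nor shown that $\alpha M^2=1$ there, as is known for a constant flip amplitude \cite{Bh}.

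\end{document}
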